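\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\bE}{\bar{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Bundles of strongly self-absorbing $C^*$-algebras]
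{A short computation of the groups that classify bundles of strongly
self-absorbing $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat, McClure and Pennig described the group $E^1_D(X)$ of
$D\otimes\K$-bundles over a finite CW-complex by means of ordinary cohomology
and connective $K$-theory. We give a short proof of their theorem that needs
neither structured ring spectra nor the Adams--Priddy theorem. Its main step
is to deloop tom Dieck's logarithm twice with the bar spectral sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bundles of $C^*$-algebras whose fibre is the algebra $\K$ of compact operators
are classified by their Dixmier--Douady class in $H^3(X,\Z)$. Dadarlat and
Pennig \cite{DP1} extended this theory to the fibres $D\otimes\K$, where $D$ is
strongly self-absorbing. They proved that $B\Aut(D\otimes\K)$ is an infinite
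loop space, so that the bundles over $X$ are the elements of degree one in a
cohomology theory $E^*_D(X)$. The group $E^1_D(X)$ was then determined by
Dadarlat, McClure and Pennig \cite{DMP}. Our aim is a simpler proof of their
result.

Write $\ZZ$ for the Jiang--Su algebra, $\OO_\infty$ for the infinite Cuntz
algebra and $k^*$ for connective complex $K$-theory. Given a set $P$ of primes,
put $M_P=\bigotimes_{p\in P}M_p(\C)^{\otimes\infty}$ and
$\Z_P=\Z[1/p : p\in P]$. For a subring $R\subseteq\Q$, let
$H^1(X,\Z/2)\times_{tw}H^3(X,R)$ be the cartesian product with the group law
\begin{equation}\label{eq:tw}
(w,\tau)\cdot(w',\tau')=\bigl(w+w',\ \tau+\tau'+\beta_R(w\cup w')\bigr),
\end{equation}
where $\beta_R$ is the Bockstein $\beta\colon H^2(X,\Z/2)\to H^3(X,\Z)$
followed by the change of coefficients $\Z\to R$.

\begin{thmA}[\cite{DMP}]
For every finite CW-complex $X$ and every nonempty set $P$ of primes there are
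isomorphisms of groups, not asserted to be natural,
\begin{itemize}
\item[(a)] $E^1_{\ZZ}(X)\cong H^3(X,\Z)\oplus k^5(X)$,
\item[(b)] $E^1_{M_P}(X)\cong H^1(X,(\Z_P)^\times_+)\oplus H^3(X,\Z_P)
\oplus k^5(X,\Z_P)$,
\item[(c)] $E^1_{\OO_\infty}(X)\cong
\bigl(H^1(X,\Z/2)\times_{tw}H^3(X,\Z)\bigr)\oplus k^5(X)$,
\item[(d)] $E^1_{M_P\otimes\OO_\infty}(X)\cong H^1(X,(\Z_P)^\times_+)\oplus
\bigl(H^1(X,\Z/2)\times_{tw}H^3(X,\Z_P)\bigr)\oplus k^5(X,\Z_P)$.
\end{itemize}
\end{thmA}

The only earlier proof known to us is the one in \cite{DMP}. It starts from the
identification of $E^*_D$ and a Clifford-graded variant with unit spectra of
symmetric ring spectra \cite{DP2,DP4}. It then compares two models of
$gl_1(KU)$, using Goerss--Hopkins obstruction theory, a vanishing theorem for
$\Gamma$-cohomology and Snaith's theorem. Finally it applies the Adams--Priddy
theorem \cite{AP}. Other approaches to splitting off the low-degree part of the
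units of $K$-theory can be found in \cite{BLM,ASt}.

None of these results is used here. The group $E^1_D(X)$ depends only on the
second delooping of $\Aut(D\otimes\K)$, regarded as a space. So we need to
construct only a map of spaces, and not a map of spectra. The logarithm
$\frac1p\log(x^p/\psi^p x)$ shows that $BSU_\otimes$ has polynomial $p$-local
$K$-homology. Consequently the first delooping of $BSU_\otimes$ has exterior
$K$-homology, and the second has free $K$-homology in even degrees. Delooping
the logarithm twice then amounts to extending a linear form from part of a
basis. The low-degree summands are split off by looking at circles and real
projective spaces. Our inputs are the basic results of \cite{DP1}, textbook
algebraic topology and, for (c) and (d) only, the Kirchberg--Phillips theorem.

Several ideas are borrowed. The plan of removing $H^1$ and $H^3$ and comparing
the remainder with $k^5$ one prime at a time is that of \cite{DMP}, where the
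passage from local to integral isomorphisms is credited to Mandell. The
logarithm is tom Dieck's \cite{tD}; see also \cite[Thm.~1.9]{Rezk}, and
\cite{AS} for earlier $p$-adic isomorphisms between additive and multiplicative
$K$-groups. The alternation of polynomial and exterior algebras in the bar
spectral sequence is familiar from Wilson's work \cite{Wil}. Chadwick and
Mandell \cite{CM} used the evenness of a double delooping in a similar way, to
lift complex orientations to $E_2$-maps.

The article is organised as follows. Section~\ref{sec:prelim} states what we
need from \cite{DP1}. Section~\ref{sec:split} contains the splitting results
and deduces Theorem~A from one topological statement, which is proved in
Section~\ref{sec:deloop}.

\section{Automorphism groups and $K$-theory}\label{sec:prelim}

\subsection{Strongly self-absorbing $C^*$-algebras}
From now on $D$ is one of $\ZZ$, $M_P$, $\OO_\infty$ and
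$M_P\otimes\OO_\infty$. Then $\ZZ\otimes D\cong D\cong D\otimes D$ and
$K_1(D)=0$, and the ring $R=K_0(D)$ is $\Z$ or $\Z_P$. The unital map
$\C\to\ZZ$ is a $KK$-equivalence. Let $\Gamma=K_0(D)^\times_+$ be the group of
units of $R$ that are classes of projections. It is the group $R^\times_+$ of
positive units for $\ZZ$ and $M_P$. It is $\{\pm1\}\times R^\times_+$ for the
two purely infinite algebras.

Put $G_D=\Aut(D\otimes\K)$ and fix a rank one projection $e\in\K$. We replace
spaces by CW-models whenever this is convenient.

\begin{theorem}[{\cite[Thms.~2.22 and 3.8]{DP1}}]\label{thm:DP}
Let $T$ be a finite CW-complex.
\begin{itemize}
\item[(i)] $BG_D$ is an infinite loop space. The addition on
$E^1_D(T)=[T,BG_D]$ is the tensor product of $D\otimes\K$-bundles.
\item[(ii)] The formula $\eta(\alpha)=[\alpha(1\otimes e)]$ defines a group
isomorphism $[T,G_D]\to K_0(C(T)\otimes D)^\times_+$. If $T$ is connected and
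based, the maps into the identity component of $G_D$ correspond to
$1+\widetilde K^0(T)\otimes R$.
\end{itemize}
\end{theorem}

In particular $\pi_0G_D=\Gamma$, and for $n>0$ the group $\pi_nG_D$ is $R$ if
$n$ is even and $0$ if $n$ is odd. Let $\mathbf e_D$ be the connective spectrum
that represents $E^*_D$, so that
$\Omega^\infty\mathbf e_D\simeq\Omega BG_D\simeq G_D$ as $H$-spaces. Let
$\bE^*_D$ be the theory represented by its $0$-connected cover.

We also use the classical case. The group $G_\C=\Aut(\K)$ is a $K(\Z,2)$: the
map $\alpha\mapsto\alpha(e)$ is an equivalence onto the space of rank one
projections.

\subsection{The spaces $BU_\otimes$ and $BU\langle6\rangle$}
Write $BU_\otimes$ for $BU$ with the multiplication that represents the product
on $1+\widetilde K^0$, and $BSU_\otimes$ for its $3$-connected cover.

We call a CW-complex \emph{even} if it is connected, its skeleta are finite and
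all its cells have even dimension. The spaces $BU$ and $BSU$ have even models,
since they are simply connected and their homology is free, of finite type and
zero in odd degrees. The skeleta of an even complex $W$ have no odd $K$-theory.
So Milnor's exact sequence gives
\begin{equation}\label{eq:lim}
K^0(W)=\varprojlim K^0(W^{(n)}),
\end{equation}
and the same holds for $K$-theory localised at a prime.

\begin{lemma}\label{lem:BU}
$G_\ZZ\simeq BU_\otimes$ as $H$-spaces.
\end{lemma}

\begin{proof}
The space $G_\ZZ$ is simply connected with finitely generated homotopy groups,
so it has a model with finite skeleta. Applying $\eta-1$ to the inclusions of
the skeleta gives compatible $K$-theory classes. They extend to a map
$u\colon G_\ZZ\to BU$, which induces $\eta-1$ on finite complexes. Testing on
spheres shows that $u$ is an equivalence. Thus $G_\ZZ\times G_\ZZ$ has an even
model. Since $\eta$ is multiplicative, \eqref{eq:lim} shows that $u$ is an
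$H$-map to $BU_\otimes$.
\end{proof}

Let $BU\langle6\rangle$ be the $5$-connected cover of $BU$. By Bott periodicity
it is $\Omega^\infty\Sigma^6ku$. Hence
\begin{equation}\label{eq:k5}
k^5(X)=[X,\Omega BU\langle6\rangle],
\end{equation}
with addition given by concatenation of loops.

\section{The classification of bundles}\label{sec:split}

All groups in Theorem~A turn disjoint unions into products. We may therefore
assume that the finite complex $X$ is connected and has a single $0$-cell.

\subsection{Splitting results}
The bottom Postnikov section of $\mathbf e_D$ gives an exact sequence
\[
E^0_D(X)\to H^0(X,\Gamma)\to\bE^1_D(X)\to E^1_D(X)
\xrightarrow{\ \delta_0\ }H^1(X,\Gamma).
\]
Here $\delta_0$ sends a bundle to its monodromy $\pi_1X\to\pi_0G_D$. The first
arrow is onto, as constant maps show. Thus $\bE^1_D(X)=\ker\delta_0$.

To split $\delta_0$ we need a symmetry of the fibre. Involutions of Kirchberg
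algebras with prescribed action on $K$-theory are studied in \cite{BKP}. In our
case a tensor flip suffices (compare \cite{EST} for the sign).

\begin{lemma}\label{lem:flip}
If $D$ is purely infinite, then there is $\theta\in G_D$ with $\theta^2=\id$
whose class in $\Gamma$ is $-1$.
\end{lemma}

\begin{proof}
Stable Kirchberg algebras satisfying the UCT are classified by the pair
$(K_0,K_1)$, and every pair of countable abelian groups occurs
\cite[Thm.~8.4.1 and Prop.~4.3.3]{Ror}. Let $A$ be the one with $K_0(A)=0$ and
$K_1(A)=\Z a$. By the K\"unneth formula, $K_0(A\otimes A)=\Z(a\times a)$ and
$K_1(A\otimes A)=0$. Hence $A\otimes A\cong\OO_\infty\otimes\K$ and
$D\otimes A\otimes A\cong D\otimes\K$. The external product is graded
commutative, so the flip of $A\otimes A$ sends $a\times a$ to $-a\times a$.
Take $\theta=\id_D\otimes\mathrm{flip}$.
\end{proof}

\begin{proposition}\label{prop:H1}
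$E^1_D(X)\cong H^1(X,\Gamma)\oplus\bE^1_D(X)$.
\end{proposition}

\begin{proof}
We construct an additive section of $\delta_0$ on each summand of
$H^1(X,\Gamma)$.

The group $R^\times_+$ is free abelian on the primes that are invertible in
$R$. So $H^1(X,R^\times_+)=H^1(X,\Z)\otimes R^\times_+$ is free abelian, and it
has a basis of classes that are pulled back along maps $X\to S^1$. Over $S^1$
the map $\delta_0$ is bijective. Hence these basis elements lift to $E^1_D(X)$,
which gives a section on this summand.

If $D$ is purely infinite there is the further summand $H^1(X,\Z/2)$. It
suffices to lift each element of a basis to a class killed by $2$. Every class
in $H^1(X,\Z/2)$ is pulled back from the generator $w$ of $H^1(\RP^{2n},\Z/2)$
for large $n$. The flat bundle $S^{2n}\times_\theta(D\otimes\K)$ over
$\RP^{2n}$ has a class $\xi$ with $\delta_0(\xi)=w$. So $2\xi$ lies in
$\bE^1_D(\RP^{2n})$. This group is zero by the Atiyah--Hirzebruch spectral
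sequence, because $H^*(\RP^{2n},R)$ and the coefficients of $\bE^*_D$ both
vanish in odd degrees.
\end{proof}

\begin{proposition}\label{prop:loc}
$\bE^1_D(X)\cong E^1_\ZZ(X)\otimes R$.
\end{proposition}

\begin{proof}
Tensoring bundles with $D$ defines a natural map $E^1_\ZZ(X)\to E^1_D(X)$. It
is additive since $D\otimes D\cong D$, and it lands in $\ker\delta_0$ since
$G_\ZZ$ is connected. The group $\bE^1_D(X)$ is an $R$-module because the
coefficients of $\bE^*_D$ are. We obtain a natural homomorphism
\[
E^1_\ZZ(X)\otimes R\to\bE^1_D(X).
\]
By Theorem~\ref{thm:DP}(ii) it is bijective on spheres. Now induct on the
number of cells. For $X=X'\cup e^n$, both functors turn the Puppe sequence
$S^{n-1}\to X'\to X\to S^n\to\Sigma X'$ into an exact sequence. As $X'$ and
$\Sigma X'$ have fewer cells than $X$, the five lemma applies.
\end{proof}

Let $\mathbf f$ be the $3$-connected cover of $\mathbf e_\ZZ$, and put
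$Y=\Omega^\infty\Sigma^2\mathbf f$. This is a $5$-connected infinite loop
space, and $\Omega^2Y\simeq BSU_\otimes$ as $H$-spaces by Lemma~\ref{lem:BU}.

\begin{proposition}\label{prop:H3}
$E^1_\ZZ(X)\cong H^3(X,\Z)\oplus[X,\Omega Y]$.
\end{proposition}

\begin{proof}
The cofibre sequence $\mathbf f\to\mathbf e_\ZZ\to\Sigma^2H\Z$ gives an exact
sequence
\[
E^0_\ZZ(X)\to H^2(X,\Z)\to[X,\Omega Y]\to E^1_\ZZ(X)\to H^3(X,\Z).
\]
Consider the homomorphism $G_\C\to G_\ZZ$, $\alpha\mapsto\id_\ZZ\otimes\alpha$.
It is bijective on $\pi_2$, because $\eta$ takes a generator of $\pi_2G_\C$ to
the class of a Hopf line bundle, which generates $1+\widetilde K^0(S^2)$. So
the composites $G_\C\to G_\ZZ\to K(\Z,2)$ and $BG_\C\to BG_\ZZ\to K(\Z,3)$ are
equivalences. It follows that the first arrow is onto, and that the last one is
split by the additive map that tensors a $\K$-bundle with $\ZZ$.
\end{proof}

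\begin{lemma}\label{lem:tw}
$H^1(X,\Z/2)\times_{tw}H^3(X,R)\cong H^1(X,\Z/2)\oplus H^3(X,R)$.
\end{lemma}

\begin{proof}
The left side is an abelian extension of $H^1(X,\Z/2)$ by $H^3(X,R)$. For $w$
of degree one, $w\cup w=Sq^1w$ is the reduction of an integral class, so
$\beta(w\cup w)=0$. By \eqref{eq:tw}, $(w,0)\cdot(w,0)=(0,0)$. Hence
$w\mapsto(w,0)$, for $w$ in a basis of $H^1(X,\Z/2)$, extends to an additive
section.
\end{proof}

\subsection{Comparing $[X,\Omega Y]$ with $k^5(X)$ and proof of Theorem A}
Theorem~\ref{thm:Y} below provides, for every prime $p$, a homotopy equivalence
$Y_{(p)}\simeq BU\langle6\rangle_{(p)}$.

\begin{proof}[Proof of Theorem A]
Looping this equivalence gives an equivalence of $H$-spaces. As $X$ is finite,
\eqref{eq:k5} yields group isomorphisms
\[
[X,\Omega Y]\otimes\Zp\cong[X,\Omega Y_{(p)}]\cong
[X,\Omega BU\langle6\rangle_{(p)}]\cong k^5(X)\otimes\Zp .
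\]
The abelian groups $[X,\Omega Y]$ and $k^5(X)$ are finitely generated. We have
just seen that they have the same rank and, for each $p$, the same $p$-torsion.
So they are isomorphic. Propositions~\ref{prop:H1}, \ref{prop:loc} and
\ref{prop:H3} now give
\[
E^1_D(X)\cong H^1(X,\Gamma)\oplus\bigl(H^3(X,\Z)\oplus k^5(X)\bigr)\otimes R
\cong H^1(X,\Gamma)\oplus H^3(X,R)\oplus k^5(X,R).
\]
For $\Gamma=R^\times_+$ this is (a) and (b). For
$\Gamma=\{\pm1\}\times R^\times_+$ it gives (c) and (d) by Lemma~\ref{lem:tw}.
\end{proof}

\begin{remark}
The isomorphism of Lemma~\ref{lem:tw} depends on a basis. The twist becomes
significant when one asks for natural formulas, as in \cite{DP4,BLM}, but
Theorem~A does not ask for them. We do not reprove those formulas, nor the
separate uniqueness theorem for $gl_1(KU)$ in \cite{DMP}.
\end{remark}

\section{The second delooping of $BSU_\otimes$}\label{sec:deloop}

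It remains to prove the following statement.

\begin{theorem}\label{thm:Y}
Let $Y$ be a $5$-connected infinite loop space such that
$\Omega^2Y\simeq BSU_\otimes$ as $H$-spaces. Then
$Y_{(p)}\simeq BU\langle6\rangle_{(p)}$ for every prime $p$.
\end{theorem}

This also follows from the much stronger theorem of Adams and Priddy \cite{AP}.
We give a direct proof.

Fix $p$, put $F=\Omega^2Y$ and denote its multiplication by $\mu$. Let $h_*$
and $h^*$ be complex $K$-homology and $K$-cohomology localised at $p$. We grade
them by $\Z/2$, so that the coefficient ring is $\Zp$. If $h_*(W)$ is free,
then $h\wedge W_+$ is a free $h$-module. In that case the K\"unneth formula
holds for $W$, and the Kronecker pairing gives
\begin{equation}\label{eq:uct}
h^*(W)=\operatorname{Hom}(h_*(W),\Zp).
\end{equation}

\subsection{The logarithm}

\begin{lemma}\label{lem:log}
There is a class $\ell\in\widetilde h^0(F)$ such that
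$\mu^*\ell=\ell\times1+1\times\ell$, and such that the corresponding map
$F\to BU_{(p)}$ is bijective on $\pi_n\otimes\Zp$ for all $n\geq3$.
\end{lemma}

\begin{proof}
Let $T$ be a finite even complex. Then $K^0(T)$ is torsion free and the ideal
$\widetilde K^0(T)$ is nilpotent. The Adams operation $\psi^p$ is a ring
homomorphism with $\psi^px\equiv x^p\pmod p$. So for $x\in1+\widetilde K^0(T)$
there is a unique $z\in\widetilde K^0(T)$ with $x^p/\psi^px=1+pz$. Set
\[
\ell(x)=\frac1p\log\frac{x^p}{\psi^px}
=\sum_{m\geq1}(-1)^{m-1}\,\frac{p^{m-1}}{m}\,z^m .
\]
The sum is finite and its coefficients lie in $\Zp$, so
$\ell(x)\in\widetilde h^0(T)$. This operation is natural in $T$. It satisfies
$\ell(xy)=\ell(x)+\ell(y)$, as one checks in $K^0(T)\otimes\Q$. For
$u\in\widetilde K^0(S^{2n})$ we have $u^2=0$ and $\psi^pu=p^nu$, whence
\begin{equation}\label{eq:sphere}
\ell(1+u)=(1-p^{n-1})\,u .
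\end{equation}

By \eqref{eq:lim} the operation extends to all even complexes, and in
particular to $F$ and $F\times F$. Apply it to the tautological class
$x\in1+\widetilde K^0(F)$ of $BSU_\otimes$. Since $\mu^*x=x\times x$, the class
$\ell=\ell(x)$ satisfies the first condition. The second follows from
\eqref{eq:sphere}, because $1-p^{n-1}$ is a unit in $\Zp$ for $n\geq2$.
\end{proof}

\begin{corollary}\label{cor:poly}
The Pontryagin ring $h_*(F)$ is a polynomial algebra $\Zp[x_1,x_2,\dots]$ on
even classes $x_i\in\widetilde h_*(F)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:log}, $\ell$ is an $H$-map to $BU_{(p)}$ with its Whitney sum
structure, and it exhibits $F_{(p)}$ as the $3$-connected cover of $BU_{(p)}$.
The cover $BSU\to BU$ is injective in mod $p$ homology, since $H^*(BSU,\F_p)$
is generated by Chern classes. Thus $\ell_*$ embeds the ring $H_*(F,\F_p)$ in
the polynomial ring $H_*(BU,\F_p)$.

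By Borel's theorem \cite[Thm.~7.11]{MM}, a connected commutative Hopf algebra
of finite type over $\F_p$ is a tensor product of algebras on one generator.
The Hopf algebra $H_*(F,\F_p)$ has no nonzero nilpotent elements, so it is
polynomial. Now $H_*(F,\Zp)$ is free of finite type and lies in even degrees.
By Nakayama's lemma it is polynomial on lifts of the generators. The
Atiyah--Hirzebruch spectral sequence for $h_*(F)$ is multiplicative and
collapses, so lifting the generators once more proves the claim.
\end{proof}

\subsection{The bar spectral sequence}
Let $W$ be a simply connected $H$-space for which $h_*(\Omega W)$ is free, and
let $I$ be the augmentation ideal of $h_*(\Omega W)$. The skeleta of the bar
construction $B\Omega W\simeq W$ give a convergent spectral sequence of
algebras
\[
E^2_s=\Tor^{h_*(\Omega W)}_s(\Zp,\Zp)\ \Longrightarrow\ h_*(W),
\qquad d^r\colon E^r_s\to E^r_{s-r};
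\]
see \cite{RS,TW}. The differentials reverse the parity of the total degree. We
have $E^2_0=\Zp$ and $E^2_1=I/I^2$. The edge map
$I\to I/I^2\to\widetilde h_{*+1}(W)$ is the homology suspension $\sigma$, which
is induced by the evaluation map $\Sigma\Omega W\to W$.

\begin{lemma}\label{lem:basis}
The $\Zp$-module $h_*(Y)$ is free, and it has a basis that contains $1$ and the
classes $\sigma^2x_i$.
\end{lemma}

\begin{proof}
First take $W=\Omega Y$. By Corollary~\ref{cor:poly}, the $E^2$-term is the
exterior algebra on the classes $[x_i]\in E^2_1$. These are permanent cycles
for filtration reasons, so the spectral sequence collapses. Hence
$h_*(\Omega Y)$ is free, with a basis given by the square-free monomials in the
odd classes $y_i=\sigma x_i$. This ring is graded commutative and torsion free,
so $y_i^2=0$. It is therefore the exterior algebra on the $y_i$.

Now take $W=Y$. The $E^2$-term is the divided power algebra on the classes
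$[y_i]\in E^2_1$. These have even total degree, so the whole $E^2$-term does,
and the spectral sequence collapses again. Each $E^\infty_s$ is free, and the
classes $\sigma y_i=\sigma^2x_i$ form a basis of $E^\infty_1$. Lifting bases of
the other $E^\infty_s$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Y}}
By Lemma~\ref{lem:basis} and \eqref{eq:uct} there is a class
$f\in\widetilde h^0(Y)$ with
\[
\langle f,\sigma^2x_i\rangle=\langle\ell,x_i\rangle\qquad\text{for all }i .
\]
Regard it as a map $f\colon Y\to BU_{(p)}$. By Bott periodicity $\Omega^2f$ is
a class in $\widetilde h^0(F)$, and
$\langle\Omega^2f,a\rangle=\langle f,\sigma^2a\rangle$ for $a$ in the
augmentation ideal $I$ of $h_*(F)$.

We claim that $\Omega^2f=\ell$. The two classes agree on each $x_i$ and vanish
on $1$. Both vanish on $I^2$: the first because $\sigma$ does, the second
because $\mu^*\ell=\ell\times1+1\times\ell$. So they agree on all of $h_*(F)$,
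and \eqref{eq:uct} proves the claim.

By Lemma~\ref{lem:log}, $f$ is therefore bijective on $\pi_n\otimes\Zp$ for all
$n\geq5$. Since $Y$ is $5$-connected, $f$ lifts to $BU\langle6\rangle_{(p)}$,
and the lift induces a homotopy equivalence
$Y_{(p)}\to BU\langle6\rangle_{(p)}$. \qed

\end{document}
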